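\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\def\M{{\mathcal{M}}}
\def\oM{\overline{\mathcal{M}}}
\def\Om{{\Omega}}
\def\oOm{\overline{\Omega}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\LL{\mathbb{L}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}
\def\ab{{\rm ab}}
\def\nab{{\rm nab}}
\def\Aut{{\rm Aut}}
\def\Star{{\rm Star}}
\def\sskip{\vspace{4pt}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Universality of the flat approximation of moduli spaces of hyperbolic surfaces}
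\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sauvaget proposed to obtain the Weil--Petersson classes of moduli spaces of hyperbolic cone surfaces as limits of Segre classes of spaces of $k$-differentials whose unmarked zeros are simple. He proved that the limit exists for a restricted range of angles, and Tan--Wang--Zhang treated all angles. We show that the zeros need not be simple. For all angles, the normalized Segre classes of any sequence of strata have the same limit, provided that the largest share of the curvature carried by one zero tends to $0$. The error is bounded by a constant times the sum of the squares of these shares, uniformly in $k$ and in the angles, and this rate is optimal. The proof writes Segre classes as averages over random orderings of the zeros.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

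\subsection{Hyperbolic cone surfaces} Fix integers $g,n\geq 0$ with $2g-2+n>0$. For $a\in\RR^n$ we write $|a|=\sum a_i$ and
\begin{equation}
A(a)\coloneqq 2g-2+n-|a|,\qquad \Delta_{g,n}\coloneqq\{a\in\RR_{\geq0}^n:\ A(a)>0\}.
\end{equation}
If $a\in\Delta_{g,n}$, each smooth pointed curve has exactly one conformal hyperbolic metric with cone angles $2\pi a_i$, and its area is $2\pi A(a)$~\cite{Tro}. The holonomy of these metrics defines the Weil--Petersson form $\omega_{g,n}(a)$ on $\M_{g,n}$. We write $V^{WP}_{g,n}(a)$ for the integral of $\exp(\omega_{g,n}(a)/4\pi^2)$, taken with the complex orientation. For angles below $\pi$ this volume is a value of Mirzakhani's polynomial~\cite{Mir,DoNor}, and for angles below $2\pi$ it was computed on Hassett's spaces in~\cite{AMN}. Larger angles have been reached through flat geometry; see~\cite{CheMul} for a survey.

\subsection{Differentials with simple zeros} Suppose that $ka$ is integral. The $k$-differentials of order at least $k(a_i-1)$ at the markings form a cone over $\M_{g,n}$. Let $s_{g,n,d}(a,k)$ be the $d$-th Segre class of its closure over $\oM_{g,n}$. For large $k$, a general differential in this cone has $kA(a)$ further zeros, all simple.

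\subsubsection*{One angle up to $4\pi$} Sauvaget stated that $k^{-2d}s_{g,n,d}(a,k)$ converges to a tautological class $s_{g,n,d}(a)$ which is piecewise polynomial in $a$. He proved this when $a_n\leq2$ and $a_i<1/2$ for $i<n$, and gave an induction formula for the limit in this range~\cite[Theorems 1.4 and 2.4]{Sau}.

\subsubsection*{Arbitrary angles} Tan--Wang--Zhang proved the convergence for all $a\in\Delta_{g,n}$, with an error of order $1/k$ against closed test forms. They also proved Sauvaget's conjecture on the convergence of currents. In particular, $s_{g,n,d}(a)$ is the class of the current $\frac1{d!}(-\omega_{g,n}(a)/4\pi^2)^d$~\cite[Theorems 1.1, 2.1 and 10.6]{TWZ}.

\sskip

\noindent{\em Do the zeros have to be simple?} The explanation offered in~\cite{Sau} for these limits is that many small cone points imitate a metric of constant negative curvature. This explanation does not require the cone points to have equal angles, nor to be simple zeros. The results above do require it: they concern the open stratum of a vector bundle. We treat all the other strata.

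\subsection{Arbitrary strata} A triple $(a,\eps,k)$ is {\em admissible} if $k\geq2$ is an integer, $a\in\Delta_{g,n}\cap\frac1k\ZZ^n$, and $\eps=(\eps_1,\ldots,\eps_N)$ is a vector of positive elements of $\frac1k\ZZ$ with $|\eps|=A(a)$ and $N\geq g$. Let $\Om_{g,n}(a,\eps,k)$ be the space of smooth curves with distinct points $x_1,\ldots,x_n,y_1,\ldots,y_N$ and a $k$-differential of divisor
$$
\sum_{i=1}^n k(a_i-1)\,x_i+\sum_{j=1}^N k\eps_j\,y_j .
$$
The associated flat metric has angle $2\pi a_i$ at $x_i$ and curvature $-2\pi\eps_j$ at $y_j$. We call the $y_j$ the {\em free zeros}. Let $\oOm_{g,n}(a,\eps,k)$ be the closure of this stratum in the vector bundle over $\oM_{g,n+N}$ with fiber $H^0(C,\omega_{\log}^{\otimes k})$. We have morphisms
$$
\PP\oOm_{g,n}(a,\eps,k)\xrightarrow{\ p\ }\oM_{g,n+N}\xrightarrow{\ \pi\ }\oM_{g,n},
$$
and we put $\xi=c_1(\cO(1))$.

\begin{definition}\label{def:s}
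The {\em normalized Segre classes} and the {\em concentration} of an admissible triple are
\begin{equation}
s_{g,n,d}(a,\eps,k)\coloneqq\frac{A(a)^{d-g}}{k^{2g}\,\eps_1\cdots\eps_N}\;\pi_*p_*\frac{(\xi/k)^{N-g+d}}{(N-g+d)!}\in H^{2d}(\oM_{g,n},\RR),\qquad
\delta(\eps)\coloneqq\frac{\sum_j\eps_j^2}{(\sum_j\eps_j)^2}.
\end{equation}
\end{definition}

The concentration tends to $0$ if and only if $\max_j\eps_j/A(a)$ does. If the free zeros are simple and numerous, then $\delta(\eps)=1/N$ and
$$
s_{g,n,d}(a,\eps,k)=\frac{N!\,N^{d-g}}{(N-g+d)!}\cdot k^{-2d}s_{g,n,d}(a,k),
$$
where the first factor is $1+O(1/N)$. We fix a norm on $H^*(\oM_{g,n},\RR)$.

\begin{theorem}\label{th:main1}
For each $(g,n)$ there are constants $C,\delta_0>0$ with the following property. For all $d$ and all admissible triples with $\delta(\eps)\leq\delta_0$,
\begin{equation}\label{for:main}
\big\lVert s_{g,n,d}(a,\eps,k)-s_{g,n,d}(a)\big\rVert\leq C\,A(a)^{\max(d-g,0)}\,\delta(\eps).
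\end{equation}
Here $s_{g,n,d}$ is a function of $a$ alone. It is continuous on the closure of $\Delta_{g,n}$, and piecewise polynomial of degree at most $2d$ with tautological coefficients.
\end{theorem}

Taking $\eps_j=1/k$ shows that $s_{g,n,d}$ is the function of~\cite{Sau,TWZ}. Our proof does not use their convergence theorems. The new content is that the orders of the free zeros are arbitrary: they may be unbounded and of very different sizes, and $k$ may be arbitrarily large compared with $N$. Neither the hypothesis $\delta(\eps)\to0$ nor the rate can be improved.

\begin{theorem}\label{th:sharp}
Let $(a,\eps,k)$ be admissible.
\begin{enumerate}
\item If $g\geq2$ and $N\geq2g$, then $s_{g,n,0}(a)-s_{g,n,0}(a,\eps,k)\geq\delta(\eps)$.
\item If $(g,n)=(0,4)$ and $a=0$, then $\int_{\oM_{0,4}}\big(s_{0,4,1}(0,\eps,k)-s_{0,4,1}(0)\big)\geq c\,\delta(\eps)$ for an absolute constant $c>0$.
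\end{enumerate}
\end{theorem}

Like the theorem of Sauvaget that it extends, Theorem~\ref{th:main1} is about cohomology classes. We do not prove convergence of currents for general strata, and we do not allow the points $y_j$ to be poles.

\subsection{Volumes} In top degree, Theorem~\ref{th:main1} and the identification of the limit in~\cite{TWZ} give the following.

\begin{corollary}
Let $D=2g-3+n+N$ be the dimension of $\PP\Om_{g,n}(a,\eps,k)$. If $\delta(\eps)\leq\delta_0$, then
$$
\frac{1}{k^{2g}\,\eps_1\cdots\eps_N}\int_{\PP\oOm_{g,n}(a,\eps,k)}\frac{(\xi/k)^{D}}{D!}=(-1)^{g-1+n}\,\frac{V^{WP}_{g,n}(a)}{A(a)^{2g-3+n}}+O(\delta(\eps)),
$$
with a constant depending only on $(g,n)$.
\end{corollary}

When no $a_i$ is an integer, the integral on the left is an explicit multiple of the Masur--Veech volume of the stratum~\cite{CMZ,SauFlat}. The error bound is independent of $k$. It therefore survives the limit $k\to\infty$ at fixed angles, through which the volumes of moduli spaces of flat surfaces are computed in~\cite{SauFlat}.

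\subsection{Method} We start from Sauvaget's idea of studying the divisor of the leading coefficient of the differential at $x_n$~\cite{SauStrata,SauFlat,Sau}. In~\cite{Sau} the resulting relation is integrated from small angles, where the Grothendieck--Riemann--Roch formula applies. A general stratum is not a vector bundle, so we integrate in the opposite direction: the point $x_n$ absorbs the free zeros one at a time until the area is exhausted. The classes that remain at zero area are controlled by Pixton's formula.

Two things must then be proved. First, the boundary terms involving global residue conditions must be estimated uniformly in $k$ and $\eps$. The difficulty of such estimates is pointed out in~\cite[Remark 2.8]{SauFlat}. Two of these terms are not negligible, and we compute them exactly (Section~\ref{sec:taut}). Second, the sum over all orders of absorption is an expectation, and it must be compared with an integral. A direct use of the law of large numbers gives an error of order $\sqrt{\delta(\eps)}$. We obtain $\delta(\eps)$ from a coupling (Section~\ref{sec:limit}).

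\section{Induction formulas for the limit}\label{sec:ind}

This section constructs the functions $s_{g,n,d}$. Their relation to strata is established in Section~\ref{sec:limit}. We assume $n\geq1$ until the end of that section. We write $e_i$ for the $i$-th coordinate vector. If $J$ is a set of free zeros, we put
$$
\eps_J\coloneqq\sum_{j\in J}\eps_j,\qquad \eps^J\coloneqq\prod_{j\in J}\eps_j .
$$
The gluing morphism of a stable graph $\Gamma$ is denoted by $\zeta_\Gamma$. For a vector attached to a vertex of a graph, $A$ is computed with the genus and valence of that vertex.

\subsection{Pixton's classes} Let $k\in\ZZ$ and $\mu\in\ZZ^n$ satisfy $|\mu|=k(2g-2+n)$. Following~\cite{JPPZ}, consider
$$
\sum_{\Gamma,\beta}\frac{R^{-h^1(\Gamma)}}{|\Aut\,\Gamma|}\,\zeta_{\Gamma*}\Big(\prod_v e^{-k^2\kappa_1(v)/2}\prod_i e^{\mu_i^2\psi_i/2}\prod_{(h,h')}\frac{1-e^{-\beta(h)\beta(h')(\psi_h+\psi_{h'})/2}}{\psi_h+\psi_{h'}}\Big).
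$$
Here $\Gamma$ is a stable graph and $\beta$ maps its half-edges to $\{0,\ldots,R-1\}$. Modulo $R$, the function $\beta$ equals $\mu_i$ at the $i$-th leg, has sum $0$ on each edge, and has sum $k(2g(v)-2+n(v))$ at each vertex. This expression is a polynomial in $R$ for large $R$. Let $P^c_{g,n}(k,\mu)$ be the codimension $c$ part of its constant term. We use two known properties.
\begin{enumerate}[label=(P\arabic*)]
\item The class $P^c_{g,n}(k,\mu)$ is a polynomial in $(k,\mu)$ of degree at most $2c$~\cite{Pix,Spe}.
\item Let $\pi$ forget the last marking. Then $P^c_{g,n+1}(k,\mu,k)=\pi^*P^c_{g,n}(k,\mu)$. The polynomial $\pi_*P^c_{g,n+1}(k,\mu,k+m)$ is divisible by $m^2$, and the value of the quotient at $m=0$ is $(g+1-c)P^{c-1}_{g,n}(k,\mu)$~\cite{Pix,BMP}.
\end{enumerate}
On the hyperplane $A(a)=0$ we define polynomials
$$
w_{g,n,c}(a)\coloneqq\lim_{k\to\infty}k^{-2c}P^c_{g,n}(k,ka),\qquad w_{g,n}\coloneqq\sum_{c=0}^g w_{g,n,c},
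$$
with $w_{g,n,c}=0$ for $c<0$. We fix polynomial extensions of them to $\RR^n$.

Let $\pi$ forget a set $J$ of markings of weights $k+k\eps_j$. By (P2), the polynomial $\pi_*P^g$ is divisible by each $(k\eps_j)^2$, hence by their product. Forgetting the points one by one shows that the quotient at $\eps=0$ is $|J|!\,P^{g-|J|}_{g,n}$. By (P1) the quotient has degree at most $2g-2|J|$. Thus, when $a$, $\eps$ and $|J|$ are bounded and $A(a)=\eps_J$,
\begin{equation}\label{for:pushP}
\pi_*P^g_{g,n+|J|}(k,ka,k+k\eps)=k^{2g}(\eps^J)^2\Big(|J|!\,w_{g,n,g-|J|}(a)+O(\eps_J+1/k)\Big).
\end{equation}

\subsection{Star graphs}

\begin{definition}
A {\em star graph} is a stable graph in which every edge joins the vertex $v_c$ carrying the last leg (the {\em center}) to a different vertex. The other vertices form the set $V^{\rm out}$. We write $\Star_{g,n}$ for the set of star graphs, including the {\em trivial} one without edges.

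Given $a\in\RR^n$ and a {\em twist} $b\in\RR_{>0}^{E(\Gamma)}$, give the $i$-th leg the weight $a_i$. Give an edge $e$ the weight $b_e$ at its outer end and $-b_e$ at its central end. We write $b(v)$ for the vector of weights at $v$, and $m(b)=\prod_e b_e$.
\end{definition}

For a non-trivial star graph, let $\Delta_\Gamma(a)$ be the set of twists with $A(b(v_c))=0$ and $A(b(v))\geq0$ for $v\in V^{\rm out}$. The first condition fixes $\sum b_e$. We use the measure $db=\prod_{e\neq e_0}db_e$, where $e_0$ is any edge.

\begin{theorem}\label{th:main2}
The sum $s_{g,n}=\sum_d s_{g,n,d}$ of the functions of Theorem~\ref{th:main1} is determined by
\begin{equation}\label{for:ind}
s_{g,n}(a)=w_{g,n}\big(a+A(a)e_n\big)-\int_0^{A(a)}Q_{g,n}(a+xe_n)\,dx,
\end{equation}
where
$$
Q_{g,n}(a)=a_n\psi_n s_{g,n}(a)-\sum_{\substack{\Gamma\in\Star_{g,n}\\ \text{non-trivial}}}\int_{\Delta_\Gamma(a)}\frac{m(b)}{|\Aut\,\Gamma|}\,\zeta_{\Gamma*}\Big(w_{g(v_c),n(v_c)}(b(v_c))\otimes\bigotimes_{v\in V^{\rm out}}s_{g(v),n(v)}(b(v))\Big)db .
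$$
\end{theorem}

In the range of~\cite{Sau} only centers of genus $0$ occur in $Q_{g,n}(a)$, and the identity $\partial s_{g,n}/\partial a_n=Q_{g,n}$ is Sauvaget's formula. A sum over stable graphs for the same classes is given in~\cite[Theorem 2.1]{TWZ}.

\subsection{Solution as a sum over histories} Fix a representative of each star graph. At each of its outer vertices fix a numbering of the half-edges, so that there is a last one.

\begin{definition}
A {\em history} of type $(g,n)$ is a finite rooted tree, defined recursively. Its root is either
\begin{itemize}
\item a {\em $\psi$-node}, followed by one history of type $(g,n)$; or
\item a {\em star node}, labelled by a graph $\Gamma\in\Star_{g,n}$ and two integers $j,\ell\geq0$, and followed by one history of type $(g(v),n(v))$ for each outer vertex $v$ of $\Gamma$.
\end{itemize}
We write $L(T)$ for the number of nodes of a history $T$, and $j(T)$, $\ell(T)$ for the sums of the labels $j_\nu$, $\ell_\nu$ over its star nodes $\nu$. The history is {\em regular} if $\ell(T)=0$.
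\end{definition}

Substituting the star graphs of $T$ into one another produces a stable graph $G_T$. Its vertices are the centers $v_\nu$ of the star nodes. A $\psi$-node $\nu$ singles out a half-edge of $G_T$, namely the last leg at that stage, and we write $\psi_\nu$ for its $\psi$-class.

Take $a\in\overline\Delta_{g,n}$, a number $x_\nu\geq0$ for each node with $\sum x_\nu=A(a)$, and $b\in\RR_{>0}^{E(G_T)}$. We pass weights along $T$, starting with $a$ at the root. A node $\nu$ adds $x_\nu$ to the last coordinate of the vector that it receives; call this new coordinate $z_\nu$. A $\psi$-node passes the new vector on. A star node uses it as the weights of the legs of $\Gamma_\nu$, and passes $b(v)$ to the history attached to each outer vertex $v$.

Let $B_T(a,x)$ be the set of $b$ such that $A(b(v_\nu))=0$ at all star nodes. These equations prescribe the divergence of the flow $b$ on $G_T$. Their real solutions form a translate of $H_1(G_T,\RR)$, on which we use the measure giving $H_1(G_T,\ZZ)$ covolume $1$. For regular $T$ put
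\begin{equation}\label{for:Phi}
\Phi_T(a,x)\coloneqq\int_{B_T(a,x)}m(b)\,\zeta_{G_T*}\Big(\prod_{\psi\text{-nodes}}(-z_\nu\psi_\nu)\prod_{\text{star nodes}}\frac{w_{g(v_\nu),n(v_\nu),g(v_\nu)-j_\nu}(b(v_\nu))}{|\Aut\,\Gamma_\nu|}\Big)db .
\end{equation}
This class has codimension $d(T)=L(T)-1+g-j(T)$, and it vanishes for all but finitely many $T$. We define
\begin{equation}\label{for:slimit}
s_{g,n,d}(a)\coloneqq\sum_{\substack{T\text{ regular}\\ d(T)=d}}\ \int_{x\geq0,\ |x|=A(a)}\Phi_T(a,x)\,dx ,
\end{equation}
where the simplex has volume $A(a)^{L(T)-1}/(L(T)-1)!$.

\begin{lemma}\label{lem:limit}
The functions $\Phi_T$ are Lipschitz. The functions~\eqref{for:slimit} are continuous, piecewise polynomial of degree at most $2d$ with tautological coefficients, and they are the unique solution of~\eqref{for:ind}.
\end{lemma}

\begin{proof}
Each edge of $G_T$ has its negative end at a star node and its positive end at a descendant of that node. So $G_T$ has no oriented cycle, and positive flows of bounded divergence are bounded. Write $b=b^0+\gamma$, where $\gamma\in H_1(G_T,\RR)$ and $b^0$ is supported on a fixed spanning tree. Then $b^0$ is affine in $(a,x)$. The integrand, extended by zero, is a polynomial multiplied by $\prod_e\max(b_e,0)$. It is Lipschitz in $(a,x,\gamma)$ and has bounded support, so $\Phi_T$ is Lipschitz.

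Each term of~\eqref{for:slimit} is the integral of a polynomial over a polytope whose facets move affinely with $a$. It is therefore piecewise polynomial. The number of integration variables is $|E(G_T)|$ plus the number of $\psi$-nodes. Each edge and each $\psi$-node also contributes one linear factor, and $w_{g,n,c}$ has degree at most $2c$. The total degree is thus at most $2d$.

Finally, sort the histories by their root, and let $x$ be the variable of the root. The trivial star graph gives the first term of~\eqref{for:ind}. A $\psi$-node gives the first term of $Q_{g,n}$. For a non-trivial star graph $\Gamma$, the variables of the history attached to $v$ have sum $A(b(v))$. All these sums but one, together with integral coordinates on $H_1(\Gamma,\RR)$, are unimodular coordinates on $\Delta_\Gamma(a+xe_n)$. This gives the term of $\Gamma$ in $Q_{g,n}$. Uniqueness follows by induction on the cohomological degree.
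\end{proof}

It remains to prove~\eqref{for:main} for the functions~\eqref{for:slimit}. This will also show that they do not depend on the chosen numberings.

\section{Tautological calculus on strata}\label{sec:taut}

The aim of this section is Proposition~\ref{pr:main}, a discrete form of~\eqref{for:ind} satisfied by the strata. We fix $k\geq2$.

\subsection{Boundary divisors} Let $\alpha\in\frac1k\ZZ^{n'}$ satisfy $|\alpha|=2g-2+n'>0$. Let $\Om_g(\alpha)$ be the stratum of $k$-differentials of orders $k(\alpha_i-1)$. It is the disjoint union of the locus $\Om^\ab_g(\alpha)$ of $k$-th powers of holomorphic one-forms and of its complement $\Om_g^\nab(\alpha)$. The first locus is empty unless $g\geq1$ and $\alpha\in\ZZ_{>0}^{n'}$. We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item As the zero scheme of the Abel--Jacobi section, $\PP\Om_g(\alpha)\subset\M_{g,n'}$ is smooth. Its abelian part has codimension $g-1$ and the rest has codimension $g$~\cite{Sch}.
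\item The periods of the $k$-th root of the differential are local coordinates~\cite[Section 2]{BCGGM}. In particular, the residues of local $k$-th roots at the points with $\alpha_i\in\ZZ_{\leq0}$ are linear in these coordinates. The only relation between them is the residue theorem, when the differential has a global $k$-th root.
\item In a one-parameter degeneration, rescalings of the differential converge on the components of the stable limit to a twisted differential, and the scaling factors arrange the components in levels. For a level graph with $h$ horizontal edges, the twisted differentials coming from $\Om_g^\nab(\alpha)$ lie in a family of dimension at most $\dim\Om_g^\nab(\alpha)-h$, which is invariant under rescaling each level~\cite[Theorems 1.5 and 1.6]{BCGGM}.
\end{enumerate}

Closures are taken in the vector bundle $E$ of sections of $\omega_{\log}^{\otimes k}(\sum_{\alpha_i<0}k|\alpha_i|x_i)$. Let $\LL_i$ be the cotangent line at $x_i$. The leading coefficient of a differential $\eta$ at $x_i$ is a non-zero element $c_i$ of $\LL_i^{k\alpha_i}$. Let $\Xi_g(\alpha)$ be the normalization of the closure of $\PP\Om_g^\nab(\alpha)$ in
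$$
\PP(E)\times_{\oM_{g,n'}}\PP\Big(\bigoplus_{\alpha_i>0}\LL_i^{-k\alpha_i}\Big),
$$
embedded by $([\eta],[1/c_i])$. The class $\xi$ comes from the first factor. We put
$$
W_g(\alpha)\coloneqq p_*[\Xi_g(\alpha)],\qquad H_g(\alpha)\coloneqq p_*\frac{[\PP\oOm_g^\ab(\alpha)]}{t-\xi/k}=W^\ab_g(\alpha)\,t^{-1}+\cdots,
$$
where $t$ is a formal variable and fractions are expanded in $t^{-1}$. The series $H_g(\alpha)$ does not depend on $k$, because $\xi/k$ is the tautological class of the stratum of one-forms.

\begin{definition}
A {\em bi-colored graph} for $\alpha$ is a stable graph $\Gamma$ with the following data.
\begin{itemize}
\item A partition of the vertices into non-empty sets $V_0$ and $V_{-1}$, such that every edge joins $V_0$ to $V_{-1}$.
\item A twist $b\in(\frac1k\ZZ_{>0})^{E(\Gamma)}$ such that $A(b(v))=0$ for all $v$. Here the legs have weights $\alpha_i$, and an edge has weight $b_e$ at its end in $V_0$ and $-b_e$ at its other end.
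\item A subset $V^\ab\subset V_0$ of vertices for which $\Om^\ab_{g(v)}(b(v))$ is non-empty.
\end{itemize}
We put $\Om_v=\Om^\ab_{g(v)}(b(v))$ for $v\in V^\ab$, and $\Om_v=\Om^\nab_{g(v)}(b(v))$ otherwise. We write
$$
q=|V^\ab|,\qquad r=|V_{-1}|,\qquad G=\sum_{v\in V_{-1}}g(v).
$$
\end{definition}

Let $(\eta_v)$ be a point of $\prod_{V_{-1}}\Om_v$. A {\em framing} is a choice of a local $k$-th root $\theta_e$ at the lower end of each edge issued from $V^\ab$. The roots belonging to one vertex of $V^\ab$ are taken up to a common $k$-th root of unity. Framings form a finite \'etale cover of $\PP(\prod_{V_{-1}}\Om_v)$. For $v\in V^\ab$ let
$$
\rho_v=\sum_{e\text{ issued from }v}{\rm Res}\,\theta_e .
$$
Call a framing {\em global} if $V^\ab=V_0$, $\alpha\in\ZZ_{>0}^{n'}$, and the $\theta_e$ can be taken to be restrictions of global roots of the $\eta_v$.

If the framing is not global, the linear forms $\rho_v$ are independent. Indeed, suppose that a relation involves $\rho_v$. By (F2), it restricts to the residue theorem on each neighbor of $v$, so it involves every pole of that neighbor. As $\Gamma$ is connected, this forces the framing to be global.

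Take the locus $\{\rho_v=0\text{ for all }v\in V^\ab\}$ among the non-global framings, and divide its fundamental cycle by the degree of the cover of all framings. Push this cycle forward to $\prod_{V_{-1}}\oM_{g(v),n(v)}$, after compactification, and call the result $W_\Gamma$. It is an effective cycle of dimension $\sum_{V_{-1}}\dim\Om_v-q-1$.

The next proposition is a version of the boundary descriptions in~\cite{BCGGM,CMZ} and~\cite[Theorem 2.7]{SauFlat}. We include a proof because our estimates need the multiplicities in this form.

\begin{proposition}\label{pr:boundary}
There are effective Weil divisors $D_\Gamma$ on $\Xi_g(\alpha)$, indexed by bi-colored graphs, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item The divisor of the section $c_i$ of $\cO(1)\otimes\LL_i^{k\alpha_i}$ is the sum of the $D_\Gamma$ for which the $i$-th leg lies in $V_{-1}$.
\item Along the support of $D_\Gamma$, the smoothing parameter of the node $e$ has divisor $D_\Gamma/(kb_e)$. Along any other boundary divisor the general curve has a single node, which is horizontal.
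\item For all $\ell\geq0$,
$$
p_*(\xi^\ell\cdot D_\Gamma)=\frac{k^{|E(\Gamma)|}m(b)}{|\Aut\,\Gamma|}\,\zeta_{\Gamma*}\Big(p_*\Big(\xi^\ell\cdot\Big[\PP\prod_{v\in V_0}\oOm_v\Big]\Big)\otimes W_\Gamma\Big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\em Step 1: the divisors.} In a degeneration, $[\eta]$ tends to the top level of the twisted differential. Each vertex of the lowest level carries a leg with $\alpha_i>0$, so the limit of $[1/c_i]$ records the lowest level. By (F3), the locus with $l$ levels and $h$ horizontal edges has codimension at least $l-1+h$. A boundary divisor thus has either one level and one node, or two levels and no horizontal edge. In the first case no $c_i$ vanishes along it.

In the second case, a point of the divisor determines a bi-colored graph $\Gamma$ and differentials $(\eta_v)$, up to one scalar on each level. Let $\tau$ be the ratio of the scales of the two levels. We define $D_\Gamma$ as the divisor of $\tau$ along the components of type $\Gamma$. This gives (a).

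\sskip

\noindent{\em Step 2: local equations.} Fix $\Gamma$ and $(\eta_v)\in\prod_v\Om_v$. Take a small versal deformation of the nodal curve, with node parameters $t_e$. Choose $A$-cycles on each component. Choose a meromorphic section $\eta_*$ of $\omega_{\log}^{\otimes k}$ on the family whose divisor is a combination of sections avoiding the nodes.

The forms $d\log(\eta_v/\eta_*)$ have opposite residues at the nodes. They extend uniquely to a section $\phi$ of the relative dualizing sheaf, with simple poles along the markings and the divisor of $\eta_*$, whose residues, $A$-periods and periods on vanishing cycles are constant. Let $\Sigma_v$ be the part of a fiber corresponding to $v$, with the necks removed, cut along its $A$-cycles. On $\Sigma_v$, the expression $\eta_*\exp\int\phi$ defines a deformation of $\eta_v$, which we still call $\eta_v$. It jumps by a factor $\exp\sigma_{v,j}$ across the $j$-th cut, where $\sigma_{v,j}$ is holomorphic and vanishes at the origin. Where all the $t_e$ vanish, the $\sigma_{v,j}$ are the components of the Abel--Jacobi section of $v$.

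Let $e$ join $v\in V_0$ to $v'$. Continuing $\eta_v$ through the neck gives $f_et_e^{kb_e}\eta_{v'}$, where $f_e$ is a holomorphic unit on the base. A nearby differential on a smooth curve equals $\lambda_v\eta_v$ on the upper pieces and $\tau\lambda_v\eta_v$ on the lower pieces. Here the $\lambda_v$ are close to $1$, and one of them on each level is normalized to be $1$. The stratum is therefore defined, for $\tau\neq0$, by
\begin{equation}\label{for:local}
\sigma_{v,j}=0,\qquad \lambda_vf_et_e^{kb_e}=\tau\lambda_{v'} .
\end{equation}
This proves (b).

\sskip

\noindent{\em Step 3: multiplicities.} Put $\tau=s^M$, where $M$ is divisible by $k$ and by all $kb_e$. The second group of equations in~\eqref{for:local} defines $\prod_e kb_e$ smooth sheets. Coordinates on each sheet are $s$, the $\lambda_v$ and the moduli of the components.

For $v\in V^\ab$ choose a root $\theta_v$ of $\lambda_v\eta_v$. On a given sheet it continues through each edge $e$ to $s^{M/k}\theta_e$, and the $\theta_e$ define a framing. Multiplying $t_e$ by a primitive $kb_e$-th root of unity multiplies $\theta_e$ by a primitive $k$-th root of unity. Hence all framings occur on the same number of sheets. The sheets with a global framing are those on which the solutions are $k$-th powers of holomorphic forms, and we discard them.

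Stokes' formula on $\Sigma_v$ reads
$$
\sum_j\Pi_{v,j}\,\big(e^{\sigma_{v,j}/k}-1\big)=s^{M/k}\,\widetilde\rho_v .
$$
Here the $\Pi_{v,j}$ are the $A$-periods of $\theta_v$, up to non-zero constants, and $\widetilde\rho_v$ is holomorphic and restricts to $\rho_v$ on $s=0$. A non-zero holomorphic form has a non-zero $A$-period. So for $s\neq0$ we may replace one of the equations $\sigma_{v,j}=0$ by $\widetilde\rho_v=0$. On $s=0$, the same identity shows that the other $g(v)-1$ functions $\sigma_{v,j}$ generate the ideal of $\PP\Om_v$.

By (F1) and the independence of the $\rho_v$, the new equations have independent differentials on $s=0$. On each sheet, the closure of the stratum is thus smooth and transverse to $s=0$. It meets $s=0$ along the product of $\PP\prod_{V_0}\Om_v$ with the locus where the $\rho_v$ vanish. The base change has degree $M$, and ${\rm div}\,\tau=M\,{\rm div}\,s$. The image of $D_\Gamma$ is therefore the sum of these products over the sheets. Dividing by $|\Aut\,\Gamma|$ to account for the labelling of the graph, we obtain (c).
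\end{proof}

We also need the formula conjectured in~\cite{FarPan,Sch} and proved in~\cite{HolSch,BHPSS}. If $\alpha\notin\ZZ_{>0}^{n'}$, then
\begin{equation}\label{for:FP}
P^g_{g,n'}(k,k\alpha)=W_g(\alpha)+\sum_{\Gamma}\frac{k^{h^1(\Gamma)}m(b)}{|\Aut\,\Gamma|}\,\zeta_{\Gamma*}\Big(W_{g(v_c)}(b(v_c))\otimes\bigotimes_{v\in V_0}W^\ab_{g(v)}(b(v))\Big),
\end{equation}
where the sum is over the bi-colored graphs with $V_{-1}=\{v_c\}$ and $V^\ab=V_0$. In particular, $P^g_{g,n'}(k,k\alpha)-W_g(\alpha)$ is effective.

\subsection{Size of the lower level} From now on $\alpha=(a,(1+\eps_j)_{j\in J})$, where $J$ is a possibly empty set of free zeros, and $\pi$ forgets the free zeros. Implied constants may depend on bounds for $g$, $n$ and $a$, but not on $k$, $J$ or $\eps$. We assume
\begin{equation}\label{for:small}
k>2g+2\quad\text{and}\quad\eps_j<\frac1{2g+2}\ \text{ for all }j .
\end{equation}
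Then no free zero lies on a vertex of $V^\ab$.

For a vertex $v$, let $J_v$ be its set of free zeros, and let $n(v)$ now count only its other half-edges. We call $v$ a {\em bubble} if $2g(v)-2+n(v)\leq0$; in that case $\pi$ maps its moduli space to a point. We write $J_c$ for the set of free zeros on the lower level. Recall that the norm of an effective class is comparable to its degree with respect to a fixed ample class.

\begin{lemma}\label{lem:bound}
Consider bi-colored graphs whose lower level has bounded topological type and bounded weights. Suppose that $V_{-1}$ contains $u$ bubbles, each with $n(v)=2$. Then
$$
\pi_*W_\Gamma=O\big(k^{2G+2q+2u-3(r-1)}(\eps^{J_c})^2\big).
$$
\end{lemma}

\begin{proof}
We pull everything back to fixed finite covers of the moduli stacks by projective varieties, \'etale over the smooth curves. This changes degrees by constant factors. For $v\in V_{-1}$ write $\Xi_v=\Xi_{g(v)}(b(v))$.

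For a bubble $v$, let $\mathcal L_v$ be an ample class on its moduli space. For any other $v\in V_{-1}$, let $\mathcal L_v=\mathcal L_{v,0}+\sum_{j\in J_v}\mathcal L_{v,j}$. Here $\mathcal L_{v,0}$ is the pull-back of an ample class on $\oM_{g(v),n(v)}$, and $\mathcal L_{v,j}$ is the pull-back of an ample class on $\oM_{g(v),n(v)+1}$ by the map that keeps only the free zero $y_j$. All these classes are nef. The class $\mathcal L_v$ comes from an ample class on a fiber power of the universal curve, by a map that is finite over the locus of smooth curves with distinct points. Hence any fixed line bundle, twisted by a large multiple of $\mathcal L_v$, is generated by its global sections on the interior.

We claim that, after multiplying $\mathcal L_v$ by a constant, $k\mathcal L_v-\xi$ is generated by its global sections on the interior of $\Xi_v$. Choose a half-edge $i$ at $v$ of weight $\alpha_i>0$. Let $B$ be an integer bounding $\alpha_i$ and all the twists of bi-colored graphs for $b(v)$. Let $\partial$ be the total boundary divisor. By Proposition~\ref{pr:boundary}(a) and (b), $1/c_i$ is a regular section of $-\xi-k\alpha_i\psi_i+kB\partial$, without zeros in the interior. Let $\mathcal L'$ be a multiple of $\mathcal L_v$ such that $\mathcal L'$, $\mathcal L'+\psi_i$ and $\mathcal L'-B\partial$ are generated on the interior. The claim follows from
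$$
k(B+1)\mathcal L'-\xi=(-\xi-k\alpha_i\psi_i+kB\partial)+k\alpha_i(\mathcal L'+\psi_i)+k(\mathcal L'-B\partial)+k(B-\alpha_i)\mathcal L' .
$$

Put $\mathcal L=\sum_v\mathcal L_v$ and $\mathcal L_0=\sum_v\mathcal L_{v,0}$ on $\prod\Xi_v$, and let $\xi_v$ be the class $\xi$ of $\Xi_v$. Choose general sections $\vartheta_v$ of $k\mathcal L-\xi_v$. The formula $\eta_v=\lambda_v\vartheta_v$ identifies an open subset of $\prod\Xi_v\times\PP^{r-1}$ with an open subset of $\PP\prod\Om_v$. The latter meets every component of the locus defining $W_\Gamma$.

The residue of a local root stays bounded when the differential stays bounded in $E$. So each $\rho_v^k$ extends to a regular section of the nef class $k\mathcal L+h$ on the normalization of $\prod\Xi_v\times\PP^{r-1}$ in the cover of framings. Here $h$ is the hyperplane class. Impose the equations $\rho_v=0$ one after the other, and at each stage discard the components outside the open subset. The discarded cycles are effective and all our classes are nef. With $e=\dim W_\Gamma$ we get
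$$
\int\mathcal L_0^e\cdot W_\Gamma\leq\int_{\prod\Xi_v\times\PP^{r-1}}(\mathcal L+h/k)^q\mathcal L_0^e=\binom q{r-1}k^{1-r}\int_{\prod\Xi_v}\mathcal L^{q-r+1}\mathcal L_0^e .
$$

Expand $\mathcal L^{q-r+1}$ into monomials, and consider one that has degree $q_v$ at $v$. If $v$ is not a bubble, the monomial involves at most $q_v$ of its free zeros. Since $v$ has a negative weight, \eqref{for:FP} allows us to bound the integral by replacing $[\Xi_v]$ with Pixton's class. We push forward along the other free zeros, and use~\eqref{for:pushP} and $k\eps_j\geq1$. The factor of $v$ is then $O(k^{2g(v)+2q_v}(\eps^{J_v})^2)$. If $v$ is a bubble, its factor is $O(1)$, and it vanishes unless $q_v=|J_v|-1$. It is thus $O(k^{2q_v+2}(\eps^{J_v})^2)$. Since $\sum q_v=q-r+1$, the product of these bounds gives the lemma.
\end{proof}

We say that $(a,J)$ is {\em exceptional} if $J=\{j\}$ and $a'=a+\eps_je_i$ lies in $\ZZ_{>0}^n$ for some $i$. This $i$ is unique. Put
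$$
\widehat W_g(a,J)\coloneqq\pi_*W_g(\alpha)+\begin{cases}a'_i\,W_g^\ab(a')&\text{if $(a,J)$ is exceptional,}\\0&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{lem:center}
Let $a\in\frac1k\ZZ^n$ be bounded, with $A(a)=\eps_J$ and $|J|\leq g$. Then
$$
\widehat W_g(a,J)=k^{2g}(\eps^J)^2\Big(|J|!\,w_{g,n,g-|J|}(a)+O(\eps_J+1/k)\Big).
$$
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ is not a vector of positive integers, and push~\eqref{for:FP} forward. In each term of the sum, all the free zeros lie on $v_c$. If $v_c$ is not a bubble, then effectivity and~\eqref{for:pushP}, applied to $v_c$, bound the term by
$$
O\big(k^{h^1(\Gamma)+2g(v_c)}(\eps^J)^2\big)=O\big(k^{2g-2}(\eps^J)^2\big).
$$
If $v_c$ is a bubble, the term vanishes unless $v_c$ has exactly three special points. The twists are positive integers and $0<\eps_J<1$, so these points are one node, one free zero and one $x_i$. This term is the exceptional term of $\widehat W_g$. We conclude by~\eqref{for:pushP}.

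It remains to treat $J=\emptyset$ and $a\in\ZZ_{>0}^n$. Let $\alpha'=(a-e_n/k,1+1/k)$. The first case, applied with $n+1$ markings and no free zero, and (P2) give
$$
W_g(\alpha')=k^{2g}\big(\pi^*w_{g,n,g}(a)+O(1/k)\big).
$$
Intersect with the divisor on which the last two points collide, and push forward. The right-hand side becomes $k^{2g}(w_{g,n,g}(a)+O(1/k))$.

We compute the left-hand side with Proposition~\ref{pr:boundary}(b) and (c), regarding the last point as a free zero. A graph with several upper vertices contributes $0$, because their relative scales are forgotten. Likewise, if $q=0$ then only the graph with $r=1$ contributes, and it gives $W_g(a)$. If $q=r=1$, then $W_\Gamma=0$ for dimension reasons. If $q=1$ and $r\geq2$, we apply Lemma~\ref{lem:bound} with $u=1$ and $\eps^{J_c}=1/k$. Since $|E(\Gamma)|=h^1(\Gamma)+r$, the contribution is
$$
O\big(k^{|E(\Gamma)|-1}k^{2G+2-3(r-1)}\big)=O\big(k^{h^1(\Gamma)+2G}\big)=O(k^{2g-2}).\qedhere
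$$
\end{proof}

\subsection{Absorbing the free zeros} Let $a\geq0$ with $A(a)=\eps_J$. We define polynomials in $t^{-1}$ by
$$
S^\circ_g(a,J)\coloneqq\frac1{k^{2g}\eps^J}\,\pi_*p_*\frac{[\Xi_g(\alpha)]}{t-\xi/k},\qquad
S_g(a,J)\coloneqq S_g^\circ(a,J)+\begin{cases}\dfrac{a'_i}{k^{2g}\eps_j}H_g(a')&\text{if $(a,J)$ is exceptional,}\\[6pt]0&\text{otherwise.}\end{cases}
$$

\begin{proposition}\label{pr:main}
Under assumption~\eqref{for:small},
\begin{multline}\label{for:rec}
tS_g(a,J)=\sum_{j\in J}S_g(a+\eps_je_n,J\setminus\{j\})-a_n\psi_nS_g(a,J)\\
+\sum_{\Gamma\in\Star_{g,n}}\ \sum_{(J_v),\,b}\frac{m(b)\,\eps^{J_c}}{k^{h^1(\Gamma)}|\Aut\,\Gamma|}\,\zeta_{\Gamma*}\Big(\sum_{\ell\geq0}K_\ell\,t^{-\ell}\otimes\bigotimes_{v\in V^{\rm out}}S_{g(v)}(b(v),J_v)\Big).
\end{multline}
The inner sum is over the distributions $(J_v)$ of $J$ among the vertices, with $J_c=J_{v_c}$, and over the twists with values in $\frac1k\ZZ$ such that $A(b(v))=\eps_{J_v}$ for all $v$. The $K_\ell$ are classes on the moduli space of the center, depending on these data, with the following properties.
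\begin{enumerate}
\item $K_\ell=O(1)$, and $K_\ell=0$ if $\ell$ or $|J_c|$ exceeds a constant.
\item $K_0=|J_c|!\,w_{g(v_c),n(v_c),g(v_c)-|J_c|}(b(v_c))+O(\eps_{J_c}+1/k)$.
\end{enumerate}
In genus $0$, assumption~\eqref{for:small} is not needed, $K_0=1$ for $J_c=\emptyset$, and all other $K_\ell$ vanish.
\end{proposition}

\begin{proof}
\noindent{\em Step 1: the divisor relation.} The class $\psi_n$ of $\oM_{g,n+|J|}$ is $\pi^*\psi_n+\sum_{\emptyset\neq I\subset J}\partial_{n,I}$, where $\partial_{n,I}$ is the divisor of curves with a rational tail carrying $x_n$ and the zeros in $I$. The node of such a tail has twist $a_n+\eps_I>0$, with the tail below it. In the same way every edge inside the tail descends away from that node. In a bi-colored graph the tail is therefore a single lower vertex. Proposition~\ref{pr:boundary}(a) and (b) give
$$
\xi/k+a_n\pi^*\psi_n=\frac1k\sum_{\Gamma}c_\Gamma D_\Gamma .
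$$
The sum is over the bi-colored graphs with $x_n$ on the lower level. We have $c_\Gamma=\eps_I/(a_n+\eps_I)$ if $x_n$ lies on such a tail, and $c_\Gamma=1$ otherwise.

For a cone $X$ in a vector bundle, $p_*([\PP X]/(t-\xi))$ is the equivariant class of $X$ divided by the equivariant Euler class of the bundle. It is thus multiplicative under products of cones. Using Proposition~\ref{pr:boundary}(c) and $|E(\Gamma)|-|V_0|=h^1(\Gamma)+r-1$, we obtain
\begin{multline}\label{for:raw}
(t+a_n\psi_n)S^\circ_g(a,J)=\frac{\pi_*W_g(\alpha)}{k^{2g}\eps^J}\\
+\sum_\Gamma\frac{c_\Gamma\,m(b)}{k^{h^1(\Gamma)}|\Aut\,\Gamma|}\cdot\frac{k^{r-1-2G-2G'}}{\eps^{J_c}}\;\zeta_*\Big(\pi_*W_\Gamma\otimes\bigotimes_{V^\ab}H_v\otimes\bigotimes_{V_0\setminus V^\ab}S_v^\circ\Big).
\end{multline}
Here $G'=\sum_{V^\ab}g(v)\geq q$, the series $H_v$ and $S^\circ_v$ are those of the vertex $v$, and $\zeta$ is gluing followed by stabilization. An upper vertex has non-negative weights, one of which is positive. So it is not a bubble, and its twists are at most $2g(v)-2+n(v)$.

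\sskip

\noindent{\em Step 2: graphs that contribute.} If $W_\Gamma\neq0$, then the subgraph spanned by $V_{-1}\cup V^\ab$ is connected. Otherwise its components could be rescaled independently, and the map defining $W_\Gamma$ would have fibers of positive dimension. If $\pi_*W_\Gamma\neq0$, comparing dimensions also gives
\begin{equation}\label{for:dim}
\sum_{\substack{v\in V_{-1}\\\text{not a bubble}}}(|J_v|+1-g(v))+\sum_{\text{bubbles}}(|J_v|+n(v)-2)\leq q+1 .
\end{equation}
The term of a bubble is at least $|J_v|/2$. Hence $|J_c|\leq2(G+q+1)\leq2g+2$, and $\eps_{J_c}<1$ by~\eqref{for:small}. In particular, the lower level has bounded topological type and bounded weights.

\sskip

\noindent{\em Step 3: graphs with $q=0$.} Here $r=1$. If the lower vertex is a bubble, then by~\eqref{for:dim} it carries $x_n$, one edge and one free zero $j$. We have $c_\Gamma m(b)=\eps_j$, so the term is $S_g^\circ(a+\eps_je_n,J\setminus\{j\})$.

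Otherwise, forgetting the free zeros turns $\Gamma$ into a non-trivial star graph, and $|J_c|\leq g(v_c)$. The center has a negative weight, so it is not exceptional. By Lemma~\ref{lem:center}, this term has the form of the term $\ell=0$ of~\eqref{for:rec}, with $S^\circ$ in place of $S$. In genus $0$ there are no abelian vertices and $W_0=1$, so the proof is complete in that case.

\sskip

\noindent{\em Step 4: graphs with $q\geq1$.} Every lower vertex is adjacent to $V^\ab$, by an edge whose twist is a positive integer. Since $0<\eps_{J_v}<1$ on a bubble, each bubble carries exactly one edge and one of the $x_i$. Let $u$ be the number of bubbles.

Suppose that $u\leq r-1$. Then Lemma~\ref{lem:bound} gives
$$
k^{r-1-2G-2G'}\,\pi_*W_\Gamma/\eps^{J_c}=O(\eps^{J_c}).
$$
Contract $V_{-1}\cup V^\ab$ to one vertex. This produces a star graph and does not increase $h^1$. The contracted edges have bounded integral twists, so boundedly many $\Gamma$ give the same star graph, distribution and twist. Each $H_v$ has bounded coefficients and is divisible by $t^{-1}$. These graphs therefore contribute bounded classes $K_\ell$ with $\ell\geq1$.

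Suppose that $u=r$. Then $\Gamma$ has a single upper vertex, which is abelian; call its weights $a'$. Inequality~\eqref{for:dim} and $\dim W_\Gamma\geq0$ force $|J|=2$, say $J=\{1,2\}$. There are two cases.
\begin{itemize}
\item Both zeros lie on one bubble with $x_n$. Put $x_n$ at $0$, the node at $\infty$, and the zeros at $1$ and $y$. Up to a constant, the residue is the coefficient of $z^{a'_n}$ in $(1-z)^{\eps_1}(1-yz)^{\eps_2}$. Since $\eps_1+\eps_2<1$, this polynomial in $y$ has degree $a'_n$ and does not vanish at $0$ or $1$. Thus $W_\Gamma$ has degree $a'_n$, and the term is
$$
\frac{a'_n}{k^{2g}}\Big(\frac1{\eps_1}+\frac1{\eps_2}\Big)H_g(a').
$$
\item One zero $j$ lies on a bubble with $x_n$, and the other zero $j'$ on a bubble with some $x_i$. Both residues are non-zero. Their ratio is a coordinate on the cover of framings, which has degree $k$. Thus $W_\Gamma$ has degree $1/k$, and the term is $a'_ik^{-2g}\eps_{j'}^{-1}H_g(a')$.
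\end{itemize}
These are exactly the terms that turn $\sum_jS_g^\circ(a+\eps_je_n,J\setminus\{j\})$ into $\sum_jS_g(a+\eps_je_n,J\setminus\{j\})$.

\sskip

\noindent{\em Step 5: the remaining occurrences of $S^\circ$.} An exceptional pair has positive genus, so the coefficient of $H_g(a')$ in $S_g-S^\circ_g$ is $O(\eps_j)$. Suppose that $(a,J)$ is exceptional, and add $(t+a_n\psi_n)(S_g-S_g^\circ)$ to both sides of~\eqref{for:raw}. Its constant term in $t$ turns $\pi_*W_g(\alpha)$ into $\widehat W_g(a,J)$. Its other terms are contributions of the trivial star graph with $\ell\geq1$. In all cases, the class $K_0$ of the trivial star graph is $\widehat W_g(a,J)/k^{2g}(\eps^J)^2$. It vanishes for $|J|>g$ for dimension reasons, and it is given by Lemma~\ref{lem:center} otherwise.

Finally, write $S_v^\circ=S_v-(S_v-S_v^\circ)$ at each outer vertex and expand. Merge into the center each vertex at which the second term is chosen. Such a vertex brings one free zero $j$, a factor $O(\eps_j)$, bounded integral twists and a factor $t^{-1}$. So these terms are also bounded contributions with $\ell\geq1$.
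\end{proof}

\section{Convergence of Segre classes}\label{sec:limit}

We now prove Theorems~\ref{th:main1} and~\ref{th:main2}. Iterating Proposition~\ref{pr:main} gives a sum over the orders in which the free zeros are absorbed, so we begin by estimating such sums.

\subsection{Random orderings} A set of $N$ elements can be arranged into $L$ ordered lists $\Lambda_1,\ldots,\Lambda_L$, possibly empty, in $(N+L-1)!/(L-1)!$ ways. Partial sums of randomly ordered numbers are a classical subject~\cite{Kal}. The estimate that we need follows from the standard device of size-biased sampling.

\begin{lemma}\label{lem:coupling}
Let $\eps_1,\ldots,\eps_N>0$ have sum $A$. Choose an arrangement into $L$ lists uniformly, and put $X=(\eps_{\Lambda_1},\ldots,\eps_{\Lambda_L})$. Let $X^*$ be uniform on the simplex $\{x\in\RR^L_{\geq0}:|x|=A\}$. For each $1$-Lipschitz function $F$ on this simplex,
$$
|\EE F(X)-\EE F(X^*)|\leq C_L\,A\,\delta(\eps),
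$$
where $C_L$ depends only on $L$.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_N,U'_1,\ldots,U'_{L-1}$ be independent and uniform on $[0,1]$. Ordering the indices by the $U_j$ and cutting at the $U_i'$ gives a uniform arrangement. So $X$ is the vector of lengths of the intervals into which $[0,A]$ is cut by the points
$$
Y_i=\sum_j\eps_j\mathbf 1_{U_j<U'_i}.
$$
This vector is a Lipschitz function of $Y$.

Independently, choose indices $j_1,\ldots,j_{L-1}$, each equal to $j$ with probability $\eps_j/A$, and uniform variables $\Theta_i\in[0,1]$. Put
$$
Z_i=\sum_j\eps_j\mathbf 1_{U_j<U_{j_i}}+\Theta_i\,\eps_{j_i}.
$$
For fixed $(U_j)$, the $Z_i$ are independent and uniform on $[0,A]$. The lengths of the intervals that they cut out therefore have the law of $X^*$.

Condition on the $j_i$, and suppose that they are distinct. Remove from $Y$ and from $Z$ all terms involving $\eps_{j_1},\ldots,\eps_{j_{L-1}}$. This changes each coordinate by at most $\sum_i\eps_{j_i}$.The two resulting vectors have the same law, since the $U_{j_i}$ play the role of the $U_i'$. Now $\EE\,\eps_{j_i}=A\delta(\eps)$. The $j_i$ fail to be distinct with probability at most $\binom{L-1}2\delta(\eps)$, and the oscillation of $F$ is $O(A)$. The lemma follows.
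\end{proof}

\subsection{Proof of Theorems~\ref{th:main1} and~\ref{th:main2}} Let $(a,\eps,k)$ be admissible, and write $A=A(a)$ and $\delta=\delta(\eps)$. We have
\begin{equation}\label{for:elem}
\frac1N\leq\delta,\qquad\frac1k\leq\min_j\eps_j\leq A\delta,\qquad\max_j\eps_j\leq A\sqrt\delta .
\end{equation}
For $\delta_0$ small, $N$ is therefore large, and~\eqref{for:small} holds for $g$ and for all smaller genera. Moreover, $s_{g,n,d}(a,\eps,k)$ is $A^{d-g}/(N-g+d)!$ times the coefficient of $t^{-(N-g+d+1)}$ in $S_g(a,\{1,\ldots,N\})$.

Divide~\eqref{for:rec} by $t$, and apply it again to every series $S$ on the right-hand side. The process ends, because each step removes a free zero, multiplies by a $\psi$-class, or decreases $2g-2+n$. In each resulting term, the steps that are not absorptions form a history $T$. Its labels are $j_\nu=|J_c|$ and the index $\ell_\nu$ of the class $K_\ell$. By Proposition~\ref{pr:main}(1), $T$ lies in a finite set depending only on $(g,n)$.

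Write $L,j,\ell$ for $L(T),j(T),\ell(T)$. We order each set $J_c$ and divide by $j_\nu!$. The zeros lying on the centers then form a tuple $\mathbf j$ of $j$ distinct indices. The other zeros form an arrangement $\Lambda$ into $L$ lists, where $\Lambda_\nu$ lists the zeros absorbed just before the node $\nu$. Thus
$$
S_g(a,\{1,\ldots,N\})=\sum_Tt^{-(N-j+L+\ell)}\sum_{\mathbf j}\eps^{\mathbf j}\sum_\Lambda\Phi^k_T(\mathbf j,\Lambda).
$$
Here $\Phi_T^k(\mathbf j,\Lambda)$ is given by~\eqref{for:Phi} with four changes:
\begin{itemize}
\item $x_\nu$ is replaced by $X_\nu=\eps_{\Lambda_\nu}$;
\item the equation at a star node becomes $A(b(v_\nu))=\eps_{J_c}$;
\item the class $w$ of a star node is replaced by $K_{\ell_\nu}/j_\nu!$;
\item the integral is replaced by $k^{-h^1(G_T)}$ times the sum over twists with values in $\frac1k\ZZ$.
\end{itemize}
The histories contributing to degree $d$ are those with $d-g+j=L+\ell-1$. If $\EE$ denotes the average over $\Lambda$, we get
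\begin{equation}\label{for:exact}
s_{g,n,d}(a,\eps,k)=\sum_T\frac{(N-j+L-1)!}{(N-j+L+\ell-1)!}\cdot\frac{A^{L+\ell-1}}{(L-1)!}\sum_{\mathbf j}\frac{\eps^{\mathbf j}}{A^j}\,\EE\,\Phi^k_T(\mathbf j,\Lambda).
\end{equation}
In each term $L+\ell-1\geq\max(d-g,0)$. The weight $\eps^{\mathbf j}/A^j$ is the probability of the tuple $\mathbf j$ under independent size-biased sampling. Hence
\begin{equation}\label{for:weights}
\sum_{\mathbf j}\frac{\eps^{\mathbf j}}{A^j}=1+O(\delta),\qquad\sum_{\mathbf j}\frac{\eps^{\mathbf j}}{A^j}\,\eps_{\mathbf j}\leq jA\delta .
\end{equation}

The twists in $\Phi_T^k$ run over the points of a translate of $\frac1kH_1(G_T,\ZZ)$ in a bounded set, so $\Phi^k_T=O(1)$. If $\ell\geq1$, the ratio of factorials in~\eqref{for:exact} is $O(1/N)$. By~\eqref{for:elem}, the non-regular histories contribute $O(A^{\max(d-g,0)}\delta)$.

Now let $T$ be regular. Put $A'=A-\eps_{\mathbf j}$, which is at least $A/2$ for $\delta_0$ small. The vector $(A/A')X$ has sum $A$ and lies at distance $O(\eps_{\mathbf j})$ from $X$. We saw in the proof of Lemma~\ref{lem:limit} that the integrand of $\Phi_T$, extended by zero, is Lipschitz with bounded support. Replacing the lattice sum by an integral thus costs $O(1/k)$, and changing the prescribed divergences by $O(\eps_{\mathbf j})$ costs $O(\eps_{\mathbf j})$. Together with Proposition~\ref{pr:main}(2), this gives
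$$
\Phi_T^k(\mathbf j,\Lambda)=\Phi_T\big(a,(A/A')X\big)+O(\eps_{\mathbf j}+1/k).
$$
The zeros outside $\mathbf j$ have concentration at most $4\delta$. By Lemma~\ref{lem:coupling}, the average over $\Lambda$ of the first term is the mean value of $\Phi_T(a,\cdot)$ on the simplex, up to $O(\delta)$. By~\eqref{for:elem} and~\eqref{for:weights}, the term of $T$ in~\eqref{for:exact} is therefore
$$
\int_{x\geq0,\ |x|=A}\Phi_T(a,x)\,dx+O(A^{L-1}\delta).
$$
Summing over $T$ proves~\eqref{for:main} for the functions~\eqref{for:slimit}. With Lemma~\ref{lem:limit}, this proves both theorems for $n\geq1$.

Finally let $n=0$, and mark a regular point of the differential. It has weight $a_1=1$, and $A=2g-2$ is unchanged. The closure of the new stratum is birational to the universal curve over the closure of the old one, and $\xi$ is pulled back. So $s_{g,1,d}(1,\eps,k)$ is the pull-back of $s_{g,0,d}(\eps,k)$ under $f\colon\oM_{g,1}\to\oM_g$. Applying the left inverse $\gamma\mapsto f_*(\psi_1\gamma)/(2g-2)$ of $f^*$ gives Theorem~\ref{th:main1} for $n=0$.\qed

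\section{Optimality of the rate}\label{sec:sharp}

This section proves Theorem~\ref{th:sharp}.

\subsection{Degree zero} Fix a general pointed curve, and suppose that $N\geq2g$. On the fiber of the stratum over this curve, $\xi$ is represented by the divisor where the differential vanishes at a given general point $z$. This divisor is $\sum_jk\eps_j\{y_j=z\}$.

Intersect $N-g$ such divisors. This fixes all the free zeros except for a set $I$ of $g$ of them. The remaining ones must make $\sum_{j\in I}k\eps_jy_j$ linearly equivalent to a given divisor, whose class is general because $N-g\geq g$. By Poincar\'e's formula there are $g!\prod_{j\in I}(k\eps_j)^2$ solutions. This is a case of de Jonqui\`eres' classical count. It gives
$$
s_{g,n,0}(a,\eps,k)=\frac{g!}{A(a)^g}\sum_{|I|=g}\eps^I .
$$
The right-hand side is the probability that $g$ independent size-biased indices are distinct. Hence $s_{g,n,0}(a)=1$. For $g\geq2$ this probability is at most $1-\delta(\eps)$, which proves (1).

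\subsection{The sphere with four cusps} Let $(g,n)=(0,4)$ and $a=0$, so that $A(a)=2$. By the last sentence of Proposition~\ref{pr:main}, formula~\eqref{for:exact} holds for every $\eps$. The histories of degree $1$ have two nodes. Let $X$ be the sum of the $\eps_j$ in the first list; its mean is $1$. A root of type $\psi$ contributes $-X$. Each of the three non-trivial star graphs contributes $\max(X-1,0)$. Therefore
\begin{equation}\label{for:04}
\int_{\oM_{0,4}}s_{0,4,1}(0,\eps,k)=2\,\EE\big(-X+3\max(X-1,0)\big)=-2+3\,\EE|X-1| .
\end{equation}
In the limit $X$ is uniform on $[0,2]$, and the value is $-\frac12=-\frac12\int\kappa_1$.

Write $X=\sum_j\eps_j\mathbf 1_{U_j<u}$, with $u$ and the $U_j$ independent and uniform on $[0,1]$. Let $\EE_u$ be the expectation at fixed $u$, and put $\delta=\delta(\eps)$. Then $\EE_uX=2u$, and $\int_0^1|2u-1|\,du=\frac12$. The difference in Theorem~\ref{th:sharp}(2) is thus
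$$
3\int_0^1\big(\EE_u|X-1|-|2u-1|\big)\,du .
$$
The integrand is non-negative by Jensen's inequality.

For $u\in[\frac14,\frac34]$, the variable $X-2u$ is a sum of independent centered variables. Its second moment is $4u(1-u)\delta\geq\frac34\delta$, and its fourth moment is $O(\delta^2)$. H\"older's inequality gives $\EE_u|X-2u|\geq c_0\sqrt\delta$ for an absolute constant $c_0\in(0,1)$. So the integrand is at least $c_0\sqrt\delta-2|2u-1|$. Integrating over $|2u-1|\leq c_0\sqrt\delta/4$ bounds the difference from below by $\frac38c_0^2\,\delta$. This proves (2).\qed

\end{document}
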